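\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\title{\Large\bfseries Kernel Ideal and Kernel Mengerian Digraphs\\ Beyond Line Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The kernels of a digraph $D$ are the integral solutions of a system
$\sigma(D)$ of nonnegativity, domination, and clique inequalities.
The digraph is kernel ideal if this system defines an integral polytope on
all induced subdigraphs, and kernel Mengerian if it is totally dual integral
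(TDI) on all of them. Xiao proved that the two properties coincide for
clique-acyclic orientations of line multigraphs. We extend this to all
clique-acyclic claw-free digraphs whose digons join twins, and we remove the
hypothesis on induced subdigraphs: $\sigma(D)$ is TDI as soon as its own
polytope is integral. The equivalence fails for general clique-acyclic
digraphs. We construct one on sixteen vertices, with a perfect underlying
graph, that is kernel ideal and not kernel Mengerian. For an arbitrary kernel
ideal digraph we show that the only obstacle to TDI is the lattice generated
by the implicit equalities.
\end{abstract}

\section{Introduction}

A \emph{kernel} of a digraph $D$ is an independent set that contains an
out-neighbor of every other vertex. The nonnegativity, domination, and clique
inequalities form a system $\sigma(D)$, whose solution set is the fractional
kernel polytope $FK(D)$. One says that $D$ is \emph{kernel perfect},
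\emph{kernel ideal}, or \emph{kernel Mengerian} if every induced subdigraph
$D'$ has, respectively, a kernel, an integral polytope $FK(D')$, or a totally
dual integral (TDI) system $\sigma(D')$.

Xiao \cite{Xiao15,Xiao26} proved that a clique-acyclic orientation of a line
multigraph is kernel ideal if and only if it is kernel Mengerian, and
described the obstructions. We ask how far the class can be enlarged, and
whether induced subdigraphs need to be considered at all.
Theorem~\ref{thm:main} shows that, for every clique-acyclic claw-free digraph
in which digons occur only between twins,
\[
 FK(D)\text{ is integral}\quad\Longleftrightarrow\quad\sigma(D)\text{ is TDI}.
\]
The class contains that of \cite{Xiao15,Xiao26} and all clique-acyclic
orientations of claw-free graphs. Since the statement concerns a single
digraph, it is stronger even for line multigraphs. The same theorem extends
the description of the obstructions to quasi-line graphs.

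It is natural to hope that kernel ideal implies kernel Mengerian for all
clique-acyclic digraphs, or at least when the underlying graph is perfect, the
setting of the kernel theorem of Boros and Gurvich \cite{BG}.
Theorem~\ref{thm:counter} refutes both statements.
Theorem~\ref{thm:lattice} gives the criterion that replaces them for all
digraphs. It follows that the implication holds for the maximal independent
sets of every undirected graph.

For stable matchings in bipartite graphs, integrality is due to Rothblum
\cite{Roth} and TDI to Kir\'aly and Pap \cite{KP}; Barbato and Lancini
\cite{BL} recently obtained box-TDI. Chen, Ding, Hu, and Zang \cite{CDHZ}
showed that integrality and TDI are equivalent for a single preference system
on a simple graph. Chen, Chen, and Zang \cite{CCZ} proved the hereditary
equivalence for all digraphs when clique inequalities are replaced by edge
inequalities. By Theorem~\ref{thm:counter}, their equivalence does not carry
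over to $\sigma(D)$. From \cite{Xiao15} we take the reduction to row lattices
for binary slacks, the auxiliary graph, and the use of ordered stars. The new
steps are the treatment of larger slacks, a structure theorem for the union of
all kernels, and the analysis of domination rows centered outside this union.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:results} states the
characterizations and gives the counterexamples, and Section~\ref{sec:proof}
proves the characterizations.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and loopless. Adjacency, written $u\sim v$, refers to the
underlying graph, as do cliques, components, and the neighborhoods $N(v)$ and
$N[v]$. The closed out- and in-neighborhoods are $N^+[v]$ and $N^-[v]$.
We write $x(X)=\sum_{v\in X}x_v$ and identify a kernel with its incidence
vector. The empty polytope counts as integral. A system is \emph{TDI} if each
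integral objective with a finite optimum has an integral optimal dual
solution. With integral right-hand sides, this forces the polytope to be
integral \cite{Schr}.

\subsection{Kernels and their linear system}

For a digraph $D$ on $V$, the polytope $FK(D)$ is defined by
\[
 \sigma(D):\qquad x_v\ge0,\quad x(N^+[v])\ge1\quad(v\in V),\qquad
 x(Q)\le1\quad(Q\text{ a nonempty clique}).
\]
We put each inequality in the form $rx\le b_r$ and call $r$ its \emph{row}.
A row is \emph{global} if it is tight on all of $FK(D)$. The integer
combinations of global rows form a lattice $\Lambda(D)$. It is
\emph{saturated} if every integral vector in its real span belongs to it.

\begin{lemma}\label{lem:global}
Let $FK(D)\ne\varnothing$.
\begin{enumerate}[label=(\alph*)]
\item The global rows span the space of objectives constant on $FK(D)$. They
satisfy a relation $\sum_r\lambda_rr=0$ in which every $\lambda_r$ is a
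positive integer.
\item If $\sigma(D)$ is TDI, then $\Lambda(D)$ is saturated.
\item Suppose that whenever $\theta\in\R^V$ has $r\theta\in\Z$ for all global
$r$, some $d\in\theta+\Z^V$ has $rd=0$ for all global $r$. Then $\Lambda(D)$
is saturated.
\end{enumerate}
\end{lemma}
\begin{proof}
By complementary slackness, an optimal dual solution for a constant objective
uses only global rows. This gives (b) and the first part of (a). For the
relation, apply it to the negative of the sum of all global rows and clear
denominators. For (c), let $c\notin\Lambda(D)$ be an integral vector in the
span. By the integer Farkas lemma \cite{Schr}, some $\theta$ has
$r\theta\in\Z$ for all global $r$ and $c\theta\notin\Z$. But
$c\theta\equiv cd=0\pmod1$.
\end{proof}

\subsection{Claw-free graphs and clique-acyclicity}

Two opposite arcs form a \emph{digon}, and an arc in no digon is
\emph{one-way}. A digraph is \emph{clique-acyclic} if no clique contains a
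directed cycle of one-way arcs. In that case each nonempty clique $Q$ has a
vertex $s$ with $Q\subseteq N^+[s]$, and
\begin{equation}\label{eq:trans}
 \text{if $u\to v\to w$ are one-way arcs and $u\sim w$, then $u\to w$.}
\end{equation}

\begin{lemma}[Aharoni and Holzman \cite{AH}]\label{lem:AH}
Every clique-acyclic digraph $D$ has $FK(D)\ne\varnothing$.
\end{lemma}

A graph is \emph{claw-free} if no vertex has three pairwise nonadjacent
neighbors. It is \emph{quasi-line} if every neighborhood is a union of two
cliques. Distinct vertices $u,v$ are \emph{twins} if $N[u]=N[v]$.
A digraph is a \emph{twin orientation} of its underlying graph if every digon
joins twins. These properties pass to induced subdigraphs. An orientation of a
line multigraph in the sense of \cite{Xiao15} has digons only between parallel
root edges, so it is a twin orientation of a quasi-line graph.

A \emph{cycle packing} is a set $S\subseteq V$ such that each component of
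$D[S]$ is a digon or a chordless directed cycle of at least four one-way arcs.
In the absence of digons, the next argument appears in \cite{PIM}.

\begin{lemma}\label{lem:two}
If $K,K'$ are kernels of a twin orientation of a claw-free graph, then
$K\triangle K'$ is a cycle packing.
\end{lemma}
\begin{proof}
The underlying graph of $D[K\triangle K']$ is bipartite with maximum degree at
most two, and every vertex has an out-neighbor in it. A digon joins twins, so
it is a whole component. Any other component has at least as many edges as
vertices. It is therefore a cycle in which all out-degrees equal one.
\end{proof}

\section{Kernel ideal and kernel Mengerian digraphs}\label{sec:results}

\subsection{The characterizations}

\begin{definition}[after \cite{Xiao15}]
For a cycle packing $S$, a \emph{connector} is a vertex outside $S$ with
exactly two out-neighbors in $S$. The graph $B_D(S)$ is obtained from the
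underlying graph of $D[S]$ by joining these two out-neighbors for each
connector. We say that $D$ has an \emph{even-cycle obstruction} if $B_D(S)$ is
nonbipartite for some cycle packing $S$ whose components all have even order.
\end{definition}

\begin{theorem}\label{thm:main}
Let $D$ be a clique-acyclic twin orientation of a claw-free graph.
\begin{enumerate}[label=(\roman*)]
\item The system $\sigma(D)$ is TDI if and only if $FK(D)$ is integral.
In particular, $D$ is kernel Mengerian if and only if it is kernel ideal.
\item If the graph is quasi-line, then $D$ is kernel ideal if and only if it
is kernel perfect and has no even-cycle obstruction.
\end{enumerate}
\end{theorem}

Part (i) also covers digraphs that are not kernel ideal. For example, add to a
directed five-cycle a sink receiving arcs from two consecutive vertices. The
result is an oriented line graph whose polytope is one integral point,
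although the five-cycle has a fractional one.

For arbitrary digraphs we have the following criterion.

\begin{theorem}\label{thm:lattice}
Let $D$ be any kernel ideal digraph with a kernel. Every integral objective
has an optimal dual solution that is integral on all nonglobal rows. Moreover,
$\sigma(D)$ is TDI if and only if $\Lambda(D)$ is saturated.
\end{theorem}

\begin{corollary}\label{cor:sym}
A digraph without one-way arcs is kernel ideal if and only if it is kernel
Mengerian.
\end{corollary}

\subsection{Kernel idealness does not imply total dual integrality}

The lattice condition of Theorem~\ref{thm:lattice} can fail.

\begin{theorem}\label{thm:counter}
There is a clique-acyclic digraph on sixteen vertices, with a perfect
underlying graph, that is kernel perfect and kernel ideal but not kernel
Mengerian.
\end{theorem}
\begin{proof}
Take vertices $a_i,b_i,z_i,w_i$ for $i\in\Z_4$. Put $E_i=\{a_i,b_i\}$,
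$E=\bigcup_iE_i$, and $Z=\{z_0,z_1,z_2,z_3\}$. Define $D$ by
\begin{align*}
 N^+[a_i]&=E_i\cup\{a_{i-1},b_{i+1},w_i\}\cup Z,&
 N^+[b_i]&=E_i\cup E_{i+1}\cup Z,\\
 N^+[z_i]&=\{b_i,b_{i+1},a_{i+2},a_{i+3}\}\cup Z,&
 N^+[w_i]&=E_{i-1}\cup E_i\cup(Z\setminus\{z_i\})\cup\{w_i\}.
\end{align*}
The underlying graph on $E$ is a four-cycle with each vertex doubled. The
clique $Z$ is complete to $E$, and $N[w_i]=N^+[w_i]$ is a clique. Hence the
graph is perfect. No one-way arc leaves a vertex $z_i$ or enters a vertex
$w_i$. Inside $E_i\cup E_{i+1}$ the one-way arcs respect the order
$b_i,a_{i+1},a_i,b_{i+1}$. Thus $D$ is clique-acyclic, and by
Lemma~\ref{lem:AH} kernel perfectness will follow from kernel idealness.

\emph{The system of an induced subdigraph.}
Fix $W\subseteq V$. We use the name of a vertex for its variable, which is
zero outside $W$, and put $e_i=a_i+b_i$ and $m=1-\sum_jz_j$. If $w_i\in W$,
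its domination and clique rows force $w_i=m-e_{i-1}-e_i+z_i$. After this
integral substitution, $FK(D[W])$ is given by nonnegativity and
\begin{align}
 e_i+e_{i+1}&\le m &&\text{for all $i$, with equality if }b_i\in W,\label{eq:c1}\\
 b_i+b_{i+1}+a_{i+2}+a_{i+3}&\ge m &&\text{if }z_i\in W,\label{eq:c2}\\
 e_i+a_{i-1}+b_{i+1}&\ge m &&\text{if }a_i\in W,\ w_i\notin W,\label{eq:c3}\\
 b_{i+1}-b_{i-1}+z_i&\ge0 &&\text{if }a_i,w_i\in W.\label{eq:c4}
\end{align}
We claim that every feasible point satisfies
\begin{equation}\label{eq:claim}
 b_{i+1}\ge b_{i-1}\qquad\text{whenever }a_i\in W.
\end{equation}
Suppose this fails at an index $i$, say $i=0$. Then $b_3>b_1$.
As \eqref{eq:c1} and \eqref{eq:c3} would give $b_1\ge b_3$, row \eqref{eq:c4}
applies and $z_0>0$. Hence $b_3,z_0\in W$. Now $e_3+e_0=m$, and \eqref{eq:c2}
gives $a_2-a_0\ge b_3-b_1>0$. Since $e_2\le m-e_3=e_0$, we get $b_0>b_2$.
So $b_0\in W$ and $e_1=m-e_0=e_3$, which gives $a_1>a_3$ and $a_1\in W$.
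Thus a failure at $i$ causes a failure at $i+1$. Failures at $i$ and $i+2$
are contradictory, so \eqref{eq:claim} holds.

We may therefore delete the term $z_i$ from \eqref{eq:c4}. The constraints on
$(a,b)$ then say that $(a,b)\in mP$, where $P$ is the polytope they define for
$m=1$; for $m=0$ they say that $(a,b)=0$. Every feasible point is thus a
convex combination of a point of $P$ and unit vectors on $Z\cap W$. It remains
to show that each vertex $y$ of $P$ is integral.

\emph{Integrality of $P$.}
The four pairs $\{a_i,a_{i+2}\}$ and $\{b_i,b_{i+2}\}$ satisfy
\eqref{eq:c1}--\eqref{eq:c4} with equality. If $y$ is positive on both members
of a pair, every row tight at $y$ is tight at that pair, so $y$ equals it.
Assume then that $a_ia_{i+2}=b_ib_{i+2}=0$ for all $i$.

On the face $b=0$, each row is trivial or bounds some $a_i+a_{i+1}$ by one
from above or below. This face is a face of the stable set polytope of a
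four-cycle, so it is integral. If two consecutive $b_i$ are positive, say
$b_0$ and $b_1$, then \eqref{eq:c1} gives $a_2=e_2=e_0>0$. Now
\eqref{eq:claim} gives $b_3\ge b_1$, a contradiction.
Finally, suppose that $b_0$ is the only positive $b_i$. Then $a_1\notin W$ by
\eqref{eq:claim}, so $e_1=0$, $e_0=1$, and $e_3=0$. As $a_0a_2=0$, the point
$y$ lies on the segment from $\{b_0\}$ to $\{a_0\}$ or on the segment from
$\{b_0\}$ to $\{b_0,a_2\}$. On either segment, the values of a row at the two
ends are integers differing by at most one. If $P$ contains an interior point
of the segment, it therefore contains both ends. So $y$ is an end, and $D$ is
kernel ideal.

\emph{Failure of TDI.}
Let $W=V$. By \eqref{eq:claim}, the objective $b_0-b_2$ is constant on
$FK(D)$. The four pairs above and the four pairs $\{z_i,w_i\}$ are kernels.
They cover $V$, so no nonnegativity row is global. The domination row of $a_i$
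is slack at $\{z_i,w_i\}$. A global clique row has four vertices in $E$, so it
meets $E$ in some $E_i\cup E_{i+1}$. The same holds for $N^+[b_i]$, while
$N^+[z_i]$ has one vertex in each $E_j$. Thus every global row has an even
coefficient sum on $E_0\cup E_1$. The objective $b_0-b_2$ has sum one there.
So $\Lambda(D)$ is not saturated, and Lemma~\ref{lem:global}(b) applies.
\end{proof}

A second example shows that clique-acyclicity cannot be dropped from
Theorem~\ref{thm:main}(i), even in its hereditary form.

\begin{proposition}
Some twin orientation of a quasi-line graph is kernel ideal but not kernel
Mengerian.
\end{proposition}
\begin{proof}
For $s\in\Z_5$ let $M_s=\{(s,a,b):a,b\in\{1,-1\}\}$, with a digon between
$(s,a,1)$ and $(s,a,-1)$. For $t\in\{s+1,s+2\}$, let $(s,a,b)\to(t,a',b')$ if
$a=b'$, and use the reverse arc otherwise. Two cliques cover $V$, and the
digons join twins. Each of the ten \emph{antipodal} pairs
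$\{(s,a,b),(s,-a,-b)\}$ meets every closed out-neighborhood exactly once.

Let $x\in FK(D[W])$ with $W\neq\varnothing$, and put
$\alpha_s=\sum_{a,b}a\,x_{(s,a,b)}$ and $\delta_s=\sum_{a,b}b\,x_{(s,a,b)}$.
The domination row of $(s,a,b)\in W$ and the clique rows read
\begin{equation}\label{eq:R5}
 a(\alpha_s+\delta_{s+1}+\delta_{s+2})-b(\alpha_{s-1}+\alpha_{s-2})
 \ \ge\ 2-x(V)\ \ge\ \sum_r|\alpha_r|.
\end{equation}
If the support of $x$ is a clique, it has weight one and lies in $N^+[v]$ for
all $v\in W$. Then $x$ is a convex combination of one-vertex kernels.
Otherwise some $M_t$ is \emph{mixed}: it contains support vertices $(t,1,b)$
and $(t,-1,b')$. Adding their rows gives
\[
 -(b+b')(\alpha_{t-1}+\alpha_{t-2})\ge2(2-x(V))\ge2\sum_r|\alpha_r|.
\]
Suppose $\alpha_s\ne0$, with sign $a$. For every such pair we obtain
$b=b'=-a$ and $t\in\{s+1,s+2\}$. A support vertex $(s,a,\cdot)$ then has no
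out-neighbor among the support vertices in mixed sets. The remaining support
vertices have weight less than one, since they form a clique with $(t,1,b)$.
This violates domination.

Hence $\alpha=0$ and $x(V)=2$. If $\delta_s\ne0$, then $M_s$ is mixed, and
\eqref{eq:R5} gives $\delta_{s+1}+\delta_{s+2}=0$. Two nonzero entries of
$\delta$ would thus force all five to be nonzero and to alternate in sign,
which is impossible. So $x$ is a convex combination of antipodal pairs and at
most one pair $\{(t,1,b),(t,-1,b)\}$. If the latter occurs, it is a kernel of
$D[W]$, because antipodal pairs make all domination rows tight. Thus $D$ is
kernel ideal.

The kernels of $D$ itself are the antipodal pairs, so
$x_{(0,1,1)}-x_{(0,-1,-1)}$ is constant on $FK(D)$. A global row is a
domination row or a clique made of five digons. Each of these contains an even
number of vertices $(s,1,b)$, so $\Lambda(D)$ is not saturated.
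\end{proof}

The digraph of Theorem~\ref{thm:counter} contains claws. We do not know
whether a counterexample can be both claw-free and clique-acyclic when
arbitrary digons are allowed. We also leave open whether
Theorem~\ref{thm:main}(ii) holds for all claw-free graphs.

\section{Proofs of the characterizations}\label{sec:proof}

We first reduce TDI to saturation of $\Lambda(D)$. For claw-free graphs we
then describe the union of all kernels and determine the global rows on it.
A rounding argument gives saturation. The last subsection treats the
obstruction.

\subsection{Reduction to the global rows}

For slacks in $\{0,1\}$, the following is the peeling argument used in
\cite{Xiao15,Xiao26}, which goes back to Fulkerson. Integrality on one
well-chosen induced subdigraph handles larger slacks.

\begin{lemma}\label{lem:peel}
Let $FK(D)$ be nonempty and integral, and let $D$ be claw-free or kernel
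ideal. Every integral objective $c$ can be written as $c_0+\sum_it_ir_i$,
where $c_0$ is integral and constant on $FK(D)$, the $t_i$ are positive
integers, and the rows $r_i$ are tight on the face $F$ maximizing $c$.
\end{lemma}
\begin{proof}
We use downward induction on $\dim F$; the case $F=FK(D)$ is trivial.
Otherwise choose a nonglobal row $r$ tight on $F$, and take a nonnegativity
row if possible. For a kernel $K$, let $s(K)$ be the slack of $r$ and let
$\gamma(K)=\max_{FK(D)}cx-c(K)$. Let $t>0$ be the minimum of $\gamma(K)/s(K)$
over kernels with $s(K)>0$, and let $K$ attain it. Then $c-tr$ is maximized on
$F$ and at $K$. It suffices to prove that $t$ is an integer.

This is clear if $s(K)=1$. Otherwise $r$ is the domination row of a vertex $z$
with at least three out-neighbors in $K$. So $D$ has a claw and is kernel
ideal. Let $p$ be one of these out-neighbors. By the choice of $r$, some
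kernel $K'\in F$ contains $p$, and then $N^+[z]\cap K'=\{p\}$.

Put $S=K\triangle K'$. Consider a clique or domination row tight at both
kernels. It either misses $S$, or meets $K\cup K'$ in one vertex of
$K\setminus K'$ and one of $K'\setminus K$. Let these pairs be the edges of a
graph $B$ on $S$; they include all edges of $D[S]$. For a component $C$ of
$B$, let $k_C=|N^+[z]\cap C|$ and $d_C=\chi_{C\cap K}-\chi_{C\cap K'}$.
Every row tight at both kernels annihilates $d_C$. By complementary slackness,
so does $c-tr$. Hence $tk_C=-cd_C$ is an integer. Since $\sum_Ck_C=s(K)>0$, it
remains to prove that $k_C\le1$ for all $C$.

Let $Y$ consist of the vertices whose domination rows are tight at both
kernels and meet $S$. Take the face of $FK(D[S\cup Y\cup\{z\}])$ on which $x$
vanishes outside $S$, and on which the edges of $D[S]$ and the domination rows
of $Y$ are tight. These equations say that $x$ equals some $\tau_C$ on
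$C\cap K$ and $1-\tau_C$ on $C\cap K'$. For any $\tau_C\in[0,1]$ the clique
rows hold, because $D[S]$ is bipartite. The domination rows of $S$ hold,
because each vertex of $S$ has an out-neighbor in $S$. So the face is
\[
 \Bigl\{\tau:\ 0\le\tau_C\le1,\ \sum_Ck_C\tau_C\ge1\Bigr\}.
\]
If $k_C\ge2$, setting $\tau_C=1/k_C$ and all other coordinates to zero gives a
fractional vertex. This contradicts kernel idealness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
In Lemma~\ref{lem:peel}, write $c_0$ as a combination of global rows, with
integer coefficients if $\Lambda(D)$ is saturated. Adding a multiple of the
relation in Lemma~\ref{lem:global}(a) makes the coefficients nonnegative.
Together with the $t_i$ they form a dual solution supported on rows tight on
$F$, which is therefore optimal. Necessity of saturation is
Lemma~\ref{lem:global}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
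The kernels are the maximal independent sets. So no nonnegativity row is
global, and every global clique row is a maximal clique. If the domination row
of $v$ is global, then $N[v]$ is a clique, and it is the only maximal clique
containing $v$. Coordinate $v$ of the relation in Lemma~\ref{lem:global}(a)
shows that the rows $\pm\chi_{N[v]}$ cancel among themselves. Any remaining
rows would be clique rows with a vanishing positive combination, so none
remain. Up to sign and repetition, each global row thus has a unit entry in a
column of its own. Hence $\Lambda(D)$ is saturated. Apply
Theorem~\ref{thm:lattice} to every induced subdigraph.
\end{proof}

\subsection{The union of all kernels}

Until the end of Section~\ref{sec:round}, $D$ is a clique-acyclic twin
orientation of a claw-free graph and $FK(D)$ is integral. It has a kernel by
Lemma~\ref{lem:AH}. Let $U$ be the union of all kernels and $\bar x$ their
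average. A subset of $U$ is \emph{exact} if it meets every kernel exactly
once. No exact set properly contains another. An exact clique is a
\emph{star}. For $z\in V$ put $z^+=N^+[z]\cap U$, and call $z$ \emph{tight} if
$z^+$ is exact. The global rows are the nonnegativity rows outside $U$, the
cliques meeting $U$ in a star, and the domination rows of tight vertices.

For $v\in U$, let $T(v)$ consist of $v$ and its twins in $U$. Let $O(v)$ and
$I(v)$ be the sets of out- and in-neighbors of $v$ in $U\setminus T(v)$.
By Lemma~\ref{lem:two}, twins in $U$ form a digon. The same lemma shows that a
kernel $K$ missing $T(v)$ contains exactly two neighbors of $v$, namely
$p_K\in I(v)$ and $u_K\in O(v)$. Hence $T(v)\cup O(v)$ and $T(v)\cup I(v)$ are
exact. For two such kernels, with pairs $(p,u)$ and $(p',u')$, we have:
\begin{enumerate}[label=(R\arabic*)]
\item if $u\to u'$ or $p\to p'$, then $p\not\sim u'$;
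\item if $u,u'$ are distinct and nonadjacent, or if $p,p'$ are, then
$p\to u'$ and $p'\to u$.
\end{enumerate}
Indeed, $p\sim u'$ implies $p\to u'$ by \eqref{eq:trans}. In (R1) this would
give $u'$ two in-neighbors, or $p$ two out-neighbors, in one kernel. Rule (R2)
follows from claw-freeness at $v$. By the two rules, $u,u'$ are distinct and
nonadjacent if and only if $p,p'$ are.

\begin{lemma}\label{lem:P3}
No set $O(v)$ contains an induced path on three vertices.
\end{lemma}
\begin{proof}
Let $u,u',u''$ be such a path, with $u\not\sim u''$. Choose kernels
$K,K',K''$ through these vertices, and let $p,p',p''$ be the in-neighbors of
$v$ in them. Then $p,p''$ are distinct and nonadjacent, and $p\to u''$.
By (R1), the arcs $u\to u'\leftarrow u''$ would make $\{p,p'',u'\}$
independent, and $u\leftarrow u'\to u''$ would make $\{p',u,u''\}$
independent. So we may assume $u\to u'\to u''$. Then $p\not\sim u'$, and
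claw-freeness and \eqref{eq:trans} give
\begin{equation}\label{eq:step}
 p''\to u'.
\end{equation}
Likewise $p'\not\sim u''$ gives $p'\to u$, so $p'\ne p$. Neither $p$ nor $p'$
is adjacent to $u'$, so $p\sim p'$. Rule (R1) excludes $p'\to p$.
Also $p,u''$ are not twins, since $u'$ distinguishes them.
Thus $p'\to v\to u''$ is an induced path in $O(p)$. Conclusion
\eqref{eq:step}, applied to this path, says that the in-neighbor of $p$ in
$K''$ has an arc to $v$. That vertex is then $p''$, contrary to
$p\not\sim p''$.
\end{proof}

Call $v\in U$ \emph{flat} if $N[v]\cap U=Q\cup Q'$ for stars $Q,Q'$ such that
$Q\cap Q'=T(v)$ and no edge joins $Q\setminus Q'$ to $Q'\setminus Q$.
These are then the only stars containing $v$. They coincide exactly when
$T(v)$ is a component of $D[U]$.

\begin{lemma}\label{lem:flat}
If $v\in U$ is not flat, then $O(v)$ and $I(v)$ are cliques with an edge
between them. Every neighbor in $U$ of a flat vertex is flat.
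\end{lemma}
\begin{proof}
Suppose $O(v)$ is not a clique. By Lemma~\ref{lem:P3} it consists of two
cliques $O_1,O_2$ with no edge between them. The set $I(v)$ splits in the same
way into $I_1,I_2$, where $p_K\in I_j$ exactly when $u_K\in O_j$. By (R2),
$T(v)\cup I_1\cup O_2$ and $T(v)\cup I_2\cup O_1$ are stars. An edge between
$p\in I_j$ and $u\in O_j$ would give an induced path $u,v,u'$ in $O(p)$, for
any $u'\in O_{3-j}$. So $v$ is flat. If $O(v)$ is a clique, then so is $I(v)$,
and $v$ is flat unless an edge joins the two.

Now let $v$ be flat, and suppose a star $Q\ni v$ contains a nonflat vertex
$w$. Assume $v\in O(w)$; the other case follows by exchanging $O$ and $I$.
Then $T(w)\cup O(w)=Q$. Take adjacent $p\in I(w)$ and $q\in O(w)$.
Since $p\notin Q$ and $p\sim w$, flatness of $v$ gives $p\not\sim v$.
Thus $p,w,v$ is an induced path in $N(q)\setminus T(q)$, and $q$ is not flat.
By \eqref{eq:trans}, $p$ lies in the clique $I(q)$, so $v\in O(q)$.
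Hence $T(q)\cup O(q)=Q$, contrary to $w\in I(q)$.
\end{proof}

A component of $D[U]$ therefore has only flat vertices or none. In the second
case we call it \emph{circular}. The cyclic labeling below is the round
labeling familiar from local tournaments \cite{BJ}.

\begin{lemma}\label{lem:circ}
The twin classes of a circular component can be labeled $T_i$, $i\in\Z_{mk}$,
with $m,k\ge3$, so that $v^+=T_i\cup\dots\cup T_{i+k-1}$ for $v\in T_i$.
A kernel meets $T_i$ if and only if it meets $T_{i+k}$.
\end{lemma}
\begin{proof}
We first show that twins $v,v'$ in the component have $O(v)=O(v')$. Define
$p_K,u_K$ with respect to $v$, and call $K$ \emph{reversed} if
$p_K\in O(v')$. Suppose $K$ is reversed and $K'$ is not. Then
$p_K\sim u_{K'}$ in the clique $O(v')$, and $p_{K'}\sim u_K$ in the clique
$I(v')$. So $p_K$ and $p_{K'}$ are distinct, and an arc between them
contradicts (R1). If all kernels missing $T(v)$ are reversed, an arc from
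$I(v)$ to $O(v)$ is also an arc from $O(v')$ to $I(v')$. By \eqref{eq:trans}
its ends $p,q$ form a digon. They are then twins, so $p$ is adjacent to all of
$O(v)$, which is false. Hence no kernel is reversed.

Keep one vertex of each twin class. Now all sets $O(v)$ and $I(v)$ are
nonempty transitive tournaments. Let $\rho(v)$ be the source of $O(v)$.
An arc $v\to u$ has $u=\rho(v)$ exactly when there is no path $v\to w\to u$,
that is, when $v$ is the sink of $I(u)$. So $\rho$ is a permutation.
Let $u\to u'$ be consecutive in $O(v)$. A path $u\to w\to u'$ would give
$v\sim w$ in $I(u')$, and then $w\in O(v)$ by \eqref{eq:trans}. So
$u'=\rho(u)$. By connectivity we can label the classes by $\Z_n$ so that
$i^+=\{i,\dots,i+k_i-1\}$. As $(i+1)^+$ is not a proper subset of $i^+$, we
have $k_{i+1}\ge k_i$. So all $k_i$ equal some $k$.

An arc from $p\in I(v)$ to $O(v)$ gives $p$ two out-neighbors, so $k\ge3$.
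Exactness of all the sets $i^+$ gives the last assertion and $k\mid n$.
Finally, $n=k$ would give digons, and $n=2k$ would give the directed triangle
$0,k-1,2k-2$.
\end{proof}

\subsection{Domination rows on circular components}

\begin{lemma}\label{lem:circrow}
If a tight vertex $z$ has a neighbor in a circular component $C$, then $z^+$
is a union of $k$ classes $T_i$ of $C$, one for each residue modulo $k$.
\end{lemma}
\begin{proof}
We may assume $z\notin U$. Then $z$ is complete to some star. Otherwise we
could increase the coordinate $z$ of $\bar x$, although $x_z=0$ on $FK(D)$.
If this star lies outside $C$, then $N(z)\cap C$ is a clique. By claw-freeness
at any of its vertices it meets every kernel, so it is a star too.
Hence $z$ is complete to a star in $C$. Every star has the form $s^+$, so say
it is $T_0\cup\dots\cup T_{k-1}$. The classes $T_{-1}$ and $T_k$ are
nonadjacent and both are adjacent to $T_1$. So $z$ is adjacent to one of them.
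After relabeling, $z$ is complete to $T_0,\dots,T_k$. By claw-freeness at $z$,
all its neighbors in $U$ lie in $T_{1-k},\dots,T_{2k-1}$.

By exactness, $z^+$ cannot meet $T_i$ and contain $T_{i+k}$.
Suppose that $z$ is a twin of the vertices of $T_j$. If $z^+$ met $T_i$ with
$j-k<i<j$, then applying \eqref{eq:trans} along
$T_i,\dots,T_{j-1},T_{j+1},\dots,T_{i+k}$ would give $T_{i+k}\subseteq z^+$.
Hence $z^+=T_j\cup\dots\cup T_{j+k-1}$.

Otherwise all arcs between $z$ and $C$ are one-way. If $z^+$ met $T_i$ with
$1-k\le i\le0$, then \eqref{eq:trans} would give
$T_1\cup\dots\cup T_k\subseteq z^+$, again a contradiction.
Exactness now gives $T_k\subseteq z^+$. By \eqref{eq:trans}, each class
$T_{j+k}$ with $0<j<k$ is either contained in $z^+$ or nonadjacent to $z$.
Accordingly $T_j$ is disjoint from $z^+$ or contained in it.
\end{proof}

\subsection{Domination rows on flat components}

In this subsection, $z$ is a tight vertex with no neighbor in a circular
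component. If $z\notin U$ is adjacent to $v\in U$, then claw-freeness at $v$
makes $z$ complete to a star containing $v$.

\begin{lemma}\label{lem:twostars}
Suppose that $z$ has no twin in $U$ and that $z^+\ne v^+$ for all $v\in U$.
Then each vertex of $z^+$ lies in exactly one star complete to $z$, and at
most two such stars meet $z^+$.
\end{lemma}
\begin{proof}
All arcs between $z$ and $U$ are one-way. Suppose $t\in z^+$ lies in two stars
complete to $z$. Then $O(t)\subseteq z^+$ by \eqref{eq:trans}. As
$z^+\ne t^+$, some $t'\in T(t)$ has $t'\to z$. A kernel through $t'$ contains
a vertex $y\in z^+$, and $y$ lies in a star $Q$ complete to $z$, with
$t\notin Q$. Take a kernel missing $T(t)$, and let $p\to t\to u$ with $p,u$ in
this kernel. These are its only neighbors of $z$, so $Q$ contains $p$ or $u$.
Also $z\to u$ and hence $p\to z$.

If $u\in Q$, both stars of $u$ are complete to $z$, so $O(u)\subseteq z^+$.
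A kernel through $t$ then meets $z^+$ twice. So $p\in Q$. The path
$t'\to z\to u$ gives $t'\to u$, and hence $p\to t'$. Therefore $y\in I(p)$,
and $z,y,p$ is a directed triangle. This proves the first assertion.

Suppose three stars $Q_1,Q_2,Q_3$ complete to $z$ meet $z^+$. A kernel through
a vertex of $z^+\cap Q_1$ has at most one more neighbor of $z$. That neighbor
$v_1$ exists and lies in $Q_2\cap Q_3$. Define $v_2,v_3$ in the same way.
The edge $v_2v_3$ contradicts flatness of $v_1$.
\end{proof}

A \emph{block} is a maximal set of flat vertices $v$ with the same $T(v)$ and
the same $v^+$. We say that $z$ \emph{splits} a block $B$ if its \emph{trace}
$z^+\cap B$ is neither empty nor all of $B$. No vertex of $U$ and no twin of
the vertices of $B$ splits $B$.

\begin{lemma}\label{lem:blocks}
The traces of the tight vertices splitting $B$ form two chains, and the
members of one chain are the complements in $B$ of the members of the other.
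If $B$ lies in two stars $Q\ne Q'$, each such vertex is complete to exactly
one of them, and the two chains correspond to $Q$ and $Q'$.
\end{lemma}
\begin{proof}
Adjacent splitting vertices $z,z'$ have nested traces. Otherwise a clique
would contain a cycle $z,e,z',e'$ of one-way arcs with $e,e'\in B$.
By claw-freeness there are no three pairwise incomparable traces. Dilworth's
theorem gives two chains, which we use if $B$ lies in only one star.

Suppose $B$ lies in $Q\ne Q'$. Let $z$ split $B$, with $e'\to z\to e$ for
$e,e'\in B$, and let $z$ be complete to $Q$. Then $z$ is not complete to $Q'$.
This follows from Lemma~\ref{lem:twostars} if $z$ has no twin in $U$.
If it has one, that twin would otherwise lie in $Q\cap Q'=T(e)$.

We claim that $z$ has no neighbor $f\in Q'\setminus Q$. Such an $f$ is not a
twin of $z$, and $z$ is complete to the other star $Q''$ of $f$. Choose
kernels through $e$ and $e'$, and let $y$ and $y'$ be their vertices in $Q''$.
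Then $z$ and $f$ both have the neighbors $e,y$ in the first kernel and $e',y'$
in the second. By tightness $y\to z\to y'$, and both arcs are one-way.
If $f\in O(e)$, then $f\to y$, and $z\to f$ by \eqref{eq:trans}.
Otherwise $f\in I(e')$, so $y'\to f$, and $f\to z$ by \eqref{eq:trans}.
Either case gives a directed triangle of one-way arcs, proving the claim.
By claw-freeness at $e$, the splitting vertices complete to $Q$ are pairwise
adjacent. Their traces form a chain, and the same holds for $Q'$.

Finally, restrict the relation of Lemma~\ref{lem:global}(a) to $B$.
All global rows other than the domination rows of splitting vertices are
constant on $B$. So $g+g'$ is constant on $B$, where $g$ and $g'$ are
combinations of the two chains with all coefficients positive. The chains
consist of the nonempty proper upper level sets of $g$ and of $g'$.
They are therefore complementary.
\end{proof}

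We next order the stars as in \cite{Xiao15}, taking account also of the rows
centered outside $U$. A \emph{segment} is an initial or final interval of an
ordered star, possibly empty. We write $Q_{<v}$ and $Q_{\le v}$ for the two
initial intervals determined by $v\in Q$.

\begin{lemma}\label{lem:orders}
The stars in flat components can be linearly ordered so that each $z^+$ is a
disjoint union of two segments, and so that every $v$ lying in stars $Q\ne Q'$
satisfies
\begin{equation}\label{eq:prefix}
 v^+=Q_{\le v}\sqcup Q'_{<v}=Q_{<v}\sqcup Q'_{\le v}.
\end{equation}
\end{lemma}
\begin{proof}
Order each star $Q$ so that the head of every one-way arc precedes its tail.
Then $O(v)\cap Q=Q_{<v}\setminus T(v)$. For a twin class $T$ lying in stars
$Q\ne Q'$, exactness gives
\begin{equation}\label{eq:weights}
 \bar x(O(v)\cap Q)+\bar x(O(v)\cap Q')=1-\bar x(T)\qquad(v\in T).
\end{equation}
Since $\bar x>0$ on $U$, the blocks of $T$ are intervals of both stars and
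occur in opposite orders. We may still reorder within each block $B$.
By Lemma~\ref{lem:blocks}, order $B$ in $Q$ so that the chain for $Q$ consists
of initial intervals, and use the reverse order in $Q'$. The chain for $Q'$
then consists of initial intervals there, and \eqref{eq:prefix} holds.
A block lying in only one star equals that star. Order it so that all traces
are segments. This settles every $z$ with $z^+=v^+$ for some $v\in U$.

Let $z\notin U$ be complete to a star $Q$ that is not a single block. Suppose
$b$ precedes $a$ in $Q$, neither is a twin of $z$, and $a\in z^+$. Then
$b\in z^+$. If $a,b$ share a block, this follows from the choice of order.
Otherwise $Q$ contains a path of one or two one-way arcs from $a$ to $b$, and
clique-acyclicity applies. With Lemma~\ref{lem:twostars}, this settles every
$z$ that has no twin in $U$.

It remains to treat a twin $z\notin U$ of a class $T$. Here $T\subseteq z^+$,
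and we may assume that $T$ lies in stars $Q\ne Q'$. Then
$z^+=T\sqcup A\sqcup A'$, with $A$ and $A'$ initial intervals of
$Q\setminus T$ and $Q'\setminus T$. The sets
\[
 A\cup\{v\in T:O(v)\cap Q\subsetneq A\},\qquad
 A'\cup\{v\in T:O(v)\cap Q'\subseteq A'\}
\]
are initial intervals of $Q$ and $Q'$. Since
$\bar x(A)+\bar x(A')=1-\bar x(T)$, equation \eqref{eq:weights} puts each
$v\in T$ in exactly one of them.
\end{proof}

\subsection{Rounding and total dual integrality}\label{sec:round}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
TDI implies integrality. Conversely, let $FK(D)$ be integral.
Lemma~\ref{lem:peel} applies because $D$ is claw-free. As in the proof of
Theorem~\ref{thm:lattice}, it suffices to show that $\Lambda(D)$ is saturated.
Let $\theta$ be as in Lemma~\ref{lem:global}(c). We construct $d$.
Outside $U$ the entries of $\theta$ are integers, and we put $d=0$.

On a circular component, any $k$ consecutive classes form a star. Hence
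$\theta(T_i)\equiv\theta(T_{i+k})\pmod1$, and there are reals
$\delta_j\equiv\theta(T_j)$, $0\le j<k$, with sum zero. Choose $d\equiv\theta$
on the component so that $d(T_i)=\delta_{i\bmod k}$. By
Lemmas~\ref{lem:circ} and~\ref{lem:circrow}, every global row meeting the
component annihilates $d$.

For the flat components, fix a kernel $K_0$. For a segment $R$, let
$\varphi(R)$ be the number congruent to $\theta(R)$ modulo one that lies in
$[0,1)$ if $R$ misses $K_0$, and in $(-1,0]$ otherwise. Suppose
$R\sqcup R'$ is a star or a set $z^+$ with $z$ tight. Exactly one of $R,R'$
meets $K_0$, so $\varphi(R)+\varphi(R')$ is an integer in $(-1,1)$. Thus
\begin{equation}\label{eq:phi}
 \varphi(R)+\varphi(R')=0.
\end{equation}
For $v$ in a star $Q$, put $d_v=\varphi(Q_{\le v})-\varphi(Q_{<v})$.
By \eqref{eq:prefix} and \eqref{eq:phi}, this does not depend on the choice of
$Q$. Clearly $d_v\equiv\theta_v$. Since $\varphi(\varnothing)=\varphi(Q)=0$,
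telescoping and \eqref{eq:phi} give $d(R)=\varphi(R)$ for every segment $R$.
By Lemma~\ref{lem:orders} and \eqref{eq:phi}, all remaining global rows
annihilate $d$.
\end{proof}

\subsection{The obstruction in quasi-line graphs}

The argument follows \cite{Xiao15} when a coordinate vanishes. At a positive
point we use a quadratic count of the kind found in \cite{AR,Xiao15}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $D$ be kernel ideal. It is kernel perfect by Lemma~\ref{lem:AH}.
For a cycle packing $S$, the point $\frac12\chi_S$ is feasible on the
subdigraph induced by $S$ and its connectors. It is a convex combination of
kernels, and each of them contains exactly one end of every edge of $B_D(S)$.
So $B_D(S)$ is bipartite.

Conversely, let $D$ be kernel perfect with no even-cycle obstruction.
An odd directed cycle has no kernel, so every $B_D(S)$ is bipartite. Suppose
$J$ is a minimal induced subdigraph such that $FK(J)$ has a fractional vertex
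$x$. From now on neighborhoods are taken in $J$.

Suppose $x_z=0$ for some $z$. Then $x$ is a vertex of the integral polytope
$FK(J-z)$ cut by the domination row of $z$. So it lies inside an edge of
$FK(J-z)$ that crosses this row. The ends are kernels $K,K'$, and by
claw-freeness the row takes the values $0$ and $2$ on them. Thus $x$ is their
midpoint. By Lemma~\ref{lem:two}, $S=K\triangle K'$ is a nonempty cycle
packing. Every row tight at $x$ misses $S$ or meets it in an edge of $B_D(S)$.
The vector with entries $1$ and $-1$ on the two color classes of $B_D(S)$, and
zero elsewhere, is annihilated by all these rows. This is impossible at a
vertex.

Hence $x>0$. Let $y$ be any positive point of $FK(J)$. The set $N[v]$ is
covered by two cliques, both containing $v$ and all its twins. So
$y(N^+[v])+y(N^-[v])\le2$, and
\[
 \sum_vy_v\,y(N^+[v])=\frac12\sum_vy_v\bigl(y(N^+[v])+y(N^-[v])\bigr)
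 \le\sum_vy_v.
\]
All domination rows are therefore tight at $y$. Let $K$ be a kernel of $J$.
Taking $y=x$ and $y=(x+\chi_K)/2$ shows that they are tight at $x$ and at $K$.
For small $\varepsilon>0$, the points $x\pm\varepsilon(x-\chi_K)$ are positive
and satisfy every domination row with equality. They satisfy the clique rows
as well, because each clique lies in some $N^+[s]$. Since $x\ne\chi_K$, this
contradicts the choice of $x$ as a vertex.
\end{proof}

\end{document}
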